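\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
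\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[One-loop exact BV quantizations on symplectic manifolds]{Partial polarizations, stable K\"ahler structures, and one-loop exact BV quantizations on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Li constructed one-loop exact Batalin-Vilkovisky (BV) quantizations on K\"ahler manifolds, for deformation classes of type $(1,1)$. We show that every star product on every symplectic manifold of dimension $2n$ has such a quantization, up to equivalence, once $n-1$ pairs of free fields are added. The algebraic index is then computed on the cochain level. We also determine when no free fields are needed, for a gauge invariant form of one-loop exactness: this happens precisely in the presence of a partial polarization. For this form of exactness and real connections, the number $n-1$ is optimal in dimension four.
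\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics on a general symplectic manifold is corrected at every loop order. Grady, Q.~Li and S.~Li \cite{GLL} built its Batalin-Vilkovisky (BV) quantization from a Fedosov connection, as a sum over all connected graphs. Only trees and wheels contribute to the algebraic index, but the other graphs disappear only after passing to cohomology \cite{GLL,GLX}.

For special targets the graphs with two or more loops vanish identically, and the quantization is called \emph{one-loop exact}. Gwilliam and Grady \cite{GG}, following Costello \cite{Cos}, proved this for cotangent bundles. Chan, Leung and Li \cite{CLL} proved it for K\"ahler manifolds and deformation classes of type $(1,1)$, and deduced a cochain level formula for the index. Fedosov connections adapted to more general polarizations appear in the work of Bressler and Donin \cite{BD,Don} and of Wang and Yau \cite{WY}. All of these constructions start from a polarization, which a symplectic manifold need not possess \cite{Got}.

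Our first main result makes no assumption on the manifold or on the star product. Instead we add free fields: we multiply the target by a symplectic vector space $(\R^{2N},\omega_0)$ with its Moyal product, which leaves the index class unchanged. Below, $Z(\gamma)$ is the partition function of the Fedosov connection $\gamma$, regarded as a differential form, $\nabla$ is the underlying linear connection, and $\omega_\hbar$ is the Weyl curvature.

\begin{thm}[=Theorem \ref{thm:main}]\label{thm:intro-main}
Let $\star$ be any star product on any symplectic manifold $(X,\omega)$ of dimension $2n$. There are a tubular neighborhood $U$ of $X\times\{0\}$ in $X\times\R^{2n-2}$, equal to the whole product if $X$ is compact, and a Fedosov connection $\gamma$ on $(U,\omega+\omega_0)$ with the following properties.
\begin{enumerate}
\item Its star product is equivalent to the tensor product of $\star$ with the Moyal product.
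\item Its BV quantization is one-loop exact.
\item $Z(\gamma)=\hat A(\nabla)\,e^{-\omega_\hbar/\hbar}$ as differential forms.
\end{enumerate}
\end{thm}

This rests on the following geometric fact.

\begin{thm}[=Theorem \ref{thm:kahler}]\label{thm:intro-kahler}
One can choose $U$ as above and an integrable complex structure on it so that $\omega+\omega_0$ is a K\"ahler form and every class in $H^2(U;\C)$ is represented by a closed $(1,1)$-form.
\end{thm}

In particular $(X\times\R^2,\omega+\omega_0)$ is K\"ahler for every closed symplectic $4$-manifold $X$. The existence of some complex structure on such open manifolds was studied by Gromov, Landweber and Adachi \cite{Gro,Lan,Ada}, from whom we take the idea of filling a sphere by means of a totally real immersion. The additional point here is to obtain a K\"ahler structure with a prescribed K\"ahler form.

Next we ask when the free fields can be omitted. We call $\gamma$ \emph{strongly one-loop exact} if it stays one-loop exact under the gauge transformations generated by its own vertices (Definition \ref{defn:strong}). The connection of Theorem \ref{thm:intro-main} has this property, and the power counting in \cite{GG,CLL} is likewise insensitive to such transformations. A \emph{partial polarization} is a parallel isotropic subbundle $K\subset TX_\C$ such that $K^\perp/K$ is flat along $K^\perp$. Our second main result is a complete characterization.

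\begin{thm}[=Theorems \ref{thm:fedosov}, \ref{thm:index} \& \ref{thm:dichotomy}]\label{thm:intro-converse}
A symplectic connection $\nabla$ on a connected symplectic manifold underlies a strongly one-loop exact Fedosov connection if and only if it admits a partial polarization. In that case the Fedosov connection can be chosen so that $Z(\gamma)=\hat A(\nabla)\,e^{-\omega_\hbar/\hbar}$. If a Fedosov connection is not strongly one-loop exact, then graphs with arbitrarily many loops have nonzero weight on its gauge transforms.
\end{thm}

The two extreme ranks of $K$ give polarizations and flat symplectic connections, and every intermediate rank occurs. The characterization yields a lower bound to set against Theorem \ref{thm:intro-main}, in which $\nabla$ is real.

\begin{cor}[=Corollary \ref{cor:sharp}]\label{cor:intro-sharp}
The one-point blow-up of the Kodaira-Thurston manifold has no strongly one-loop exact Fedosov connection with real $\nabla$. For such connections, the number $n-1$ of free pairs is therefore optimal when $n=2$.
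\end{cor}

\begin{rmk}
Two questions are left open. We do not know the least sufficient number of free pairs for $n\geq3$. We also do not know whether the free fields can always be omitted if one drops the word ``strongly'' or allows $\nabla$ to be complex.
\end{rmk}

\section{From polarizations to Batalin-Vilkovisky}\label{sec:direct}

Section \ref{sec:prelim} fixes the conventions. In Section \ref{sec:fedosov} we attach Fedosov connections to partial polarizations, and in Section \ref{sec:index} we compute their Feynman weights.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Fedosov connections}
Let $T=TX_\C$, with fiber coordinates $y^i$, and write $\omega=\frac12\omega_{ij}dx^i\wedge dx^j$. A \emph{symplectic connection} $\nabla$ is a torsion-free connection on $T$ preserving $\omega$. It is \emph{real} if it comes from $TX$. We denote its curvature by $\cR$.

The Weyl bundle $\W=\widehat{\Sym}(T^*)[[\hbar]]$ carries the fiberwise Poisson bracket $\{-,-\}$ of the bivector $\Pi=\omega^{ij}\partial_{y^i}\otimes\partial_{y^j}$, and the Moyal product $\Mult\circ\, e^{\hbar\Pi/2}$ with graded commutator $[-,-]$. The \emph{total degree} gives $y^i$ degree $1$ and $\hbar$ degree $2$. We have $\nabla^2=\{R,-\}$ for a $2$-form $R$ quadratic in $y$. Put $\ell=\omega_{ij}y^idx^j$ and $\delta=dx^i\wedge\partial_{y^i}$. Then $\nabla\ell=0$, $\{\ell,-\}=-\delta$ and $\frac12\{\ell,\ell\}=-\omega$.

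A \emph{Fedosov connection} over $\nabla$ is a form $\gamma=\ell+I\in\A^1_X(\W)$, with $I$ of total degree at least $3$, such that
\begin{equation}\label{eq:fedosov}
\nabla\gamma+\frac{1}{2\hbar}[\gamma,\gamma]+R=\omega_\hbar:=-\omega+\alpha
\end{equation}
for a closed form $\alpha\in\hbar\A^2_X[[\hbar]]$. It defines a star product on $X$. Every star product is equivalent to one of these, and two of them are equivalent exactly when their classes $[\alpha]$ agree \cite{Fed,NT,BCG}. Let $I^0_3$ be the cubic part of $I|_{\hbar=0}$. The part of \eqref{eq:fedosov} that is quadratic in $y$ and free of $\hbar$ reads
\begin{equation}\label{eq:cubic}
\delta I^0_3=R.
\end{equation}

\subsubsection{Feynman weights}
We follow \cite{GLL}. Let $d_T=dy^i\,\partial_{y^i}$ be the fiberwise de Rham operator, where the $dy^i$ anticommute with each other and with $1$-forms on $X$. Let $P$ be the $1$-periodic function with $P(\theta)=\theta-\frac12$ on $(0,1)$. Take a connected graph $\G$ with vertices $1,\dots,k$, and orient its edges. Its weight is
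\begin{equation}\label{eq:weight}
\begin{aligned}
W_\G(a_1,\dots,a_k)&=c_\G\cdot\Mult\Big(\prod_{s\to t}\Pi_{st}\Big)(d_Ta_1\otimes\dots\otimes d_Ta_k),\\
c_\G&=\int_{[0,1]^k}\prod_{s\to t}P(\theta_s-\theta_t)\,d\theta,
\end{aligned}
\end{equation}
where $\Pi_{st}$ differentiates the coefficients in the factors $s$ and $t$. An edge from a vertex to itself gives zero. The BV quantization of $\gamma$ is
\[
\gamma_\infty=\sum_\G\frac{\hbar^{b_1(\G)}}{|\Aut\G|}\,W_\G(\gamma,\dots,\gamma),
\]
the solution of the quantum master equation found in \cite{GLL}.

\begin{defn}\label{defn:exact}
We call $\gamma$ \emph{one-loop exact} if $W_\G(a_1,\dots,a_k)=0$ whenever $b_1(\G)\geq2$ and each $a_s$ is a component of $\gamma$ that is homogeneous in $y$ and in $\hbar$.
\end{defn}

Choosing such components amounts to giving the vertices tails and genera, so this is the notion used in \cite{CLL}.

Let $\iota_\Pi$ be the second order contraction with $\iota_\Pi(dy^i\wedge dy^j)=\omega^{ij}$, and let $\sigma$ set $y$ and $dy$ to zero. We put
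\[
Z(\gamma)=\sigma\big(e^{\hbar\iota_\Pi}e^{\gamma_\infty/\hbar}\big),\qquad
\hat A(\nabla)={\det}^{1/2}\frac{\cR/2}{\sinh(\cR/2)}.
\]
Up to normalization, the top degree part of $Z(\gamma)$ is the BV integrand for $\Tr(1)$. For compact $X$, the algebraic index theorem \cite{Fed,NT,GLL} states that $\Tr(1)=\int_X\hat A(\nabla)e^{-\omega_\hbar/\hbar}$.

\subsubsection{Gauge transformations}
Suppose $X$ is connected; otherwise treat each component separately. Evaluate the homogeneous components of $\gamma$ on all tangent vectors, discard the powers of $\hbar$, and transport the resulting polynomials to a point $x$ along all paths. Under the Poisson bracket they generate a graded Lie subalgebra of $\Sym(T_x^*)$. These subalgebras form a parallel subbundle $\g(\gamma)$. It contains the linear functions, because of the term $\ell$.

Let $a$ be a section of $\g(\gamma)$ whose terms have degree at least $4$, and put $\ad_a=\hbar^{-1}[a,-]$. The gauge transform
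\begin{equation}\label{eq:gauge}
\gamma^a=e^{\ad_a}\gamma-\frac{e^{\ad_a}-1}{\ad_a}\nabla a
\end{equation}
is again a Fedosov connection over $\nabla$, with the same $\omega_\hbar$.

\begin{defn}\label{defn:strong}
We call $\gamma$ \emph{strongly one-loop exact} if $\gamma^a$ is one-loop exact for every such $a$.
\end{defn}

\subsection{Fedosov connections from partial polarizations}\label{sec:fedosov}

\begin{defn}
A \emph{partial polarization} for $\nabla$ is a parallel isotropic subbundle $K\subset T$ such that $\cR(\xi,\eta)$ acts by zero on $K^\perp/K$ for all $\xi,\eta\in K^\perp$.
\end{defn}

\begin{eg}
On a K\"ahler or pseudo-K\"ahler manifold, $T^{0,1}$ is a partial polarization for the Levi-Civita connection.

More generally, every involutive Lagrangian subbundle $K\subset T$ is one for a suitable $\nabla$, even if $K\cap\overline K$ has varying rank. Indeed, take any symplectic connection $\nabla'$. The expression $\omega(\nabla'_\xi\eta,\zeta)$, for $\xi\in T$ and $\eta,\zeta\in K$, is tensorial and symmetric in $\eta,\zeta$. By involutivity it is totally symmetric on $K$. So it extends to a symmetric cubic form on $T$, and subtracting this form from $\nabla'$ makes $K$ parallel.
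\end{eg}

\begin{eg}
Let $E\to B$ be a symplectic vector bundle with connection. Equip $T^*B\times_BE$ with the sum of the canonical form and the coupling form $\frac12d\,\omega_E(u,\nabla u)$. It has Darboux charts $(q,u,p)$, where $q$ is a chart on $B$ and $u$ is linear on the fibers of $E$. Patch their flat connections by a partition of unity. The tangents to the cotangent fibers then form a partial polarization of rank $\dim B$.
\end{eg}

Given an isotropic $K$, choose linear Darboux coordinates $(q,u,p)$ on the fibers of $T$ such that
\[
K^\perp=\{q=0\},\qquad K=\{q=u=0\}.
\]
Here $p$ is conjugate to $q$, and the $u$ are Darboux coordinates on $K^\perp/K$. Give $q,u,p$ the \emph{weights} $0,1,2$. Each $dy$ has the weight of the corresponding $y$, while $\hbar$ and forms on $X$ have weight $0$.

Let $F_j$ be the space of elements of weight at most $j$. This filtration depends only on $K$, and it is parallel if $K$ is. We have $F_j=0$ for $j<0$, and both $\Pi$ and $\iota_\Pi$ lower the weight by $2$. Define
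\[
\g_K=F_2\W=\big\{f(q)+f_a(q)u^a+f_{ab}(q)u^au^b+f^i(q)p_i\big\}.
\]
It is closed under the Poisson bracket. Since $\Pi^j(\g_K\otimes\g_K)=0$ for $j\geq3$,
\begin{equation}\label{eq:moyal}
[a,b]=\hbar\{a,b\}\qquad\text{for }a,b\in\g_K.
\end{equation}

The next proof extends the choice of homotopy made in \cite{CLL}. For Lagrangian $K$, compare \cite{BD,Don,WY}.

\begin{thm}\label{thm:fedosov}
Let $K$ be a partial polarization for $\nabla$, and let $\alpha\in\hbar\A_X^2[[\hbar]]$ be closed with $\alpha|_{K^\perp}=0$. Then \eqref{eq:fedosov} has a solution $\gamma=\ell+I^0+I'$ with $\sigma(\gamma)=0$, where $I^0\in\A^1_X(\g_K)$ is independent of $\hbar$ and $I'\in\hbar\A^1_X(F_0\W)$.
\end{thm}

\begin{proof}
Choose a complement $C$ to $K^\perp$, with local frame $e_i$ dual to the $q^i$. Put $\kappa=\sum q^i\iota_{e_i}$, where $\iota_{e_i}$ contracts forms on $X$. With respect to $T^*=\Ann K^\perp\oplus\Ann C$, the operator $\delta\kappa+\kappa\delta$ counts the factors $q^i$ and $\delta q^i$. Let $h=\kappa/j$ on its eigenspace of eigenvalue $j>0$, and let $h=0$ on its kernel. If $\pi$ is the projection to the kernel, then
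\[
\delta h+h\delta=1-\pi,\qquad h^2=0,\qquad\pi h=0,\qquad\pi\delta=\delta\pi.
\]
Note that $\pi a=0$ exactly when $a$ vanishes on restricting both the form and the polynomial to $K^\perp$. The hypotheses thus say that $\pi R=\pi\alpha=0$. Also $R\in\A^2_X(\g_K)$, because $\cR$ preserves $K$.

The operator $h$ raises total degree by one and preserves each $F_j$. Its image lies in the ideal $\m$ generated by the $q^i$. Therefore
\begin{equation}\label{eq:iteration}
I=h\big(R-\alpha+\nabla I+\tfrac12\{I,I\}\big)
\end{equation}
has a unique solution of total degree at least $3$, and it takes values in $\g_K\cap\m$. Put $I^0=I|_{\hbar=0}$. Since $\{F_2,F_0\}\subset F_0$, induction on the total degree shows that $I'=I-I^0$ takes values in $F_0$.

By \eqref{eq:moyal}, it remains to prove that
\[
\Phi:=\nabla I-\delta I+\tfrac12\{I,I\}+R-\alpha
\]
vanishes. The ideal $\m$ is parallel and closed under the bracket, so $\pi\Phi=0$. By \eqref{eq:iteration},
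\[
h\Phi=I-h\delta I=\delta hI+\pi I=0.
\]
Hence $\Phi=h\delta\Phi$. The Bianchi identity $\nabla\Phi+\{\gamma,\Phi\}=0$ turns this into $\Phi=h(\nabla\Phi+\{I,\Phi\})$. The right side raises total degree, so $\Phi=0$.
\end{proof}

\subsection{One-loop exactness and the algebraic index}\label{sec:index}

The counting below is that of \cite{Cos,CLL}, with the intermediate weight added. The evaluation of wheels is standard \cite{GG,GLL}.

\begin{thm}\label{thm:index}
If $K$ is parallel and isotropic, every Fedosov connection $\gamma\in\A^1_X(\g_K)$ is strongly one-loop exact. The connection of Theorem \ref{thm:fedosov} moreover satisfies
\[
Z(\gamma)=\hat A(\nabla)\,e^{-\omega_\hbar/\hbar}
\]
as an identity of differential forms.
\end{thm}

\begin{proof}
A connected graph with $k$ vertices has $k-1+b_1$ edges. If its vertices are labeled by elements of $F_2$, its weight lies in
\begin{equation}\label{eq:count}
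F_{2k-2(k-1+b_1)}=F_{2-2b_1}.
\end{equation}
This space is zero for $b_1\geq2$. Since $\g(\gamma)\subset\g_K$, formulas \eqref{eq:gauge} and \eqref{eq:moyal} show that every $\gamma^a$ also takes values in $\g_K$. This proves the first claim.

By Wick's theorem, $\hbar\log Z(\gamma)$ is a sum over connected graphs with two kinds of edges, evaluated at $y=dy=0$. The \emph{$P$-edges} are those of \eqref{eq:weight}, and the \emph{$\iota$-edges} carry $\iota_\Pi$. A vertex contains exactly one $dy$, so it meets exactly one $\iota$-edge. The count \eqref{eq:count} applies again and leaves only $b_1\leq1$.

In a graph of nonzero weight, each $P$-edge lies on a cycle of $P$-edges. Otherwise, translate the variables $\theta_s$ on one side of that edge, and use $\int_0^1P=0$.

For $b_1=0$ there are consequently no $P$-edges, and the graph is a single $\iota$-edge. It contributes
\[
\tfrac12\sigma\iota_\Pi(d_T\gamma\cdot d_T\gamma)=-\tfrac12\sigma\{\gamma,\gamma\}=-\omega_\hbar,
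\]
by \eqref{eq:fedosov}, \eqref{eq:moyal} and $\sigma(\gamma)=0$.

For $b_1=1$ the $P$-edges form the unique cycle, of length $k\geq2$, say. The $\iota$-edge at each vertex of the cycle leads to a univalent vertex. No vertex can be labeled by $I'$, since the weight would then lie in $F_{-2}$. So the univalent vertices carry $\ell$ and the others carry $I^0_3$. By \eqref{eq:cubic}, each such pair contracts to
\[
\iota_\Pi(d_T\ell\cdot d_TI^0_3)=-\{\ell,I^0_3\}=R.
\]
The Fourier coefficients of $P$ are $-1/(2\pi\sqrt{-1}\,j)$ for $j\neq0$. The integral for the cyclically oriented $k$-gon is thus $\sum_{j\neq0}(-2\pi\sqrt{-1}\,j)^{-k}$. This is $0$ for odd $k$ and $-B_k/k!$ for even $k$, where $B_k$ is the Bernoulli number. The $k$-gon has $2k$ automorphisms. Hence the wheels contribute
\[
-\sum_{k\geq2\text{ even}}\frac{B_k}{2k\cdot k!}\tr\cR^k
=\frac12\tr\log\frac{\cR/2}{\sinh(\cR/2)}
\]
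to $\log Z(\gamma)$.
\end{proof}

\begin{rmk}
The count \eqref{eq:count} works for any propagator that lowers the weight by $2$, including the polarized propagator of \cite{CLL}. The index formula there has an extra Ricci term because it is written in Wick ordering, while ours is in Weyl ordering.
\end{rmk}

\section{From symplectic to K\"ahler}\label{sec:kahler}

In Section \ref{sec:some} we construct a K\"ahler structure with the correct topological data near $X\times\{0\}$. In Section \ref{sec:given} we correct its K\"ahler form and prove Theorems \ref{thm:intro-main} and \ref{thm:intro-kahler}. The four flexibility theorems (H1)--(H4) that we quote are stated in Appendix \ref{sec:appendix}.

\subsection{A K\"ahler structure with prescribed topology}\label{sec:some}

Let $X$ be connected and $n\geq2$. Put $m=2n-1$ and $M=X\times\R^{2n-2}$, so that $\dim M=2m$. We identify $X$ with $X\times\{0\}$. An $\omega$-compatible almost complex structure on $X$ gives a product structure $J_0$ on $M$. Let $\E=(TM|_X,J_0)=TX\oplus\C^{n-1}$.

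\begin{prop}\label{prop:some}
Some neighborhood $M'$ of $X$ in $M$ has a K\"ahler structure $(J',\omega')$ such that
\begin{enumerate}
\item $(TM|_X,J')\cong\E$ as complex vector bundles;
\item $[\omega']|_X=[\omega]$;
\item every class in $H^2(X;\C)$ is the restriction of the class of a closed $(1,1)$-form on $M'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the complement of a point.}
Let $X^\circ=X$ if $X$ is noncompact, and $X^\circ=X\setminus\{x_0\}$ otherwise. As a connected open manifold, $X^\circ$ has an exhausting Morse function without local maxima. Adding the squared norm on $\R^{2n-2}$ gives an exhausting Morse function on $Y_1=X^\circ\times\R^{2n-2}$ with all indices at most $m$. Since $m\geq3$, (H1) provides a Stein structure on $Y_1$ homotopic to $J_0$.

On a Stein manifold every closed $2$-form $\beta$ is cohomologous to a $(1,1)$-form. Indeed, write $\beta^{0,2}=\bar\partial a$ and $\beta^{2,0}=\partial b$, and subtract $d(a+b)$. A real closed $(1,1)$-form becomes positive when we add $\ddb$ of a sufficiently increasing and convex function of a strictly plurisubharmonic exhaustion. So $Y_1$ has a K\"ahler form $\omega_1$ in the class of $\omega$. This finishes the proof for noncompact $X$.

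Now let $X$ be compact. We must extend the structure over one cell of dimension $m+1$, which exceeds the Stein range.

\smallskip
\emph{Step 2: two totally real spheres.}
Take a closed ball $D$ around $x_0$, and concentric spheres $S_1=\partial D$, $S_2$, $S_3$ of decreasing radii. Each is identified with $S=S^m$. They cut $X$ into the outer piece $X_1$, two shells $A_1,A_2$, and an inner ball $X_2$. Let $(Y_2,\omega_2)$ be the standard $\C^m$.

By a \emph{framed map} from $A\subset X$ to a complex $m$-fold $Y$ we mean a fiberwise complex linear isomorphism $\E|_A\to TY$ covering a continuous map. The inclusion $X_1\to Y_1$ is covered by a framed map, and so is a constant map $X_2\to Y_2$.

The bundle $TS\otimes\C$ is stably trivial and has rank $m$, so it is trivial. Trivializing it and $\E|_D$ gives isomorphisms $\tau:\E|_{S_j}\to TS\otimes\C$. Through $\tau$, our two framed maps restrict on $S_1$ and $S_3$ to formal totally real immersions $S\to Y_i$. By (H2) these are homotopic to totally real immersions, which we may take to be real analytic by approximation. For small $\epsilon$ they extend to local biholomorphisms $j_i:Q\to Y_i$, where
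\[
Q=\Big\{z\in\C^{m+1}:\ \sum z_k^2=1,\ \rho(z)<\epsilon\Big\},\qquad\rho=|\operatorname{Im}z|^2.
\]
Here $\rho$ is strictly plurisubharmonic, $Q$ is a Stein tubular neighborhood of $S$, and $TQ|_S=TS\otimes\C$. After a homotopy, the framed maps $X_i\to Y_i$ equal $dj_i\circ\tau$ on the boundary.

\smallskip
\emph{Step 3: interpolating the K\"ahler forms.}
Since $Q$ is Stein and $H^2(Q;\C)=0$, we have $j_i^*\omega_i=\ddb v_i$ for real functions $v_i$. Choose a cutoff $\chi$ equal to $1$ on $[0,\epsilon/2]$ and to $0$ on $[2\epsilon/3,\epsilon)$. Choose a convex nondecreasing function $g$ with $g=0$ on $[0,\epsilon/6]$ and $g'=1$ on $[\epsilon/3,\epsilon)$. For one large constant $c$, both forms
\[
\omega^{(i)}=\ddb\big(\chi(\rho)v_i+c\,g(\rho)\big),\qquad i=1,2,
\]
are K\"ahler on $Q$. To see this, note that positivity is automatic outside the compact set $\{\epsilon/2\leq\rho\leq2\epsilon/3\}$, and that $c\,\ddb\rho$ dominates on that set.

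On $Q_{\rm in}=\{\rho<\epsilon/6\}$ we have $\omega^{(i)}=j_i^*\omega_i$. On $Q_{\rm out}=\{\rho>2\epsilon/3\}$ we have $\omega^{(1)}=\omega^{(2)}$. We thus obtain a chain of holomorphic local isometries
\begin{equation}\label{eq:chain}
Y_1\xleftarrow{\ j_1\ }Q_{\rm in}\hookrightarrow(Q,\omega^{(1)})\hookleftarrow Q_{\rm out}\hookrightarrow(Q,\omega^{(2)})\hookleftarrow Q_{\rm in}\xrightarrow{\ j_2\ }Y_2.
\end{equation}

The manifold $Q$ is a disc bundle in $TS$. Because $m$ is odd, $S$ has a nowhere vanishing vector field. So the inclusion $S\to Q$ is homotopic to a map into $Q_{\rm out}$. Lift this homotopy to a homotopy of framed maps starting at $\tau$. Running it forward on $A_1$ and backward on $A_2$ gives framed maps
\[
X_1\to Y_1,\qquad A_1\to(Q,\omega^{(1)}),\qquad A_2\to(Q,\omega^{(2)}),\qquad X_2\to Y_2.
\]
On $S_1,S_2,S_3$, adjacent maps are induced through \eqref{eq:chain} by a common framed map into $Q_{\rm in},Q_{\rm out},Q_{\rm in}$ respectively.

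\smallskip
\emph{Step 4: gluing.}
Forget the complex linearity, and recall that $X$ has positive codimension in $M$. By (H3), the three framed maps on the spheres are homotopic to differentials of immersions, defined on neighborhoods of the spheres in $M$. Compose these homotopies with the arrows of \eqref{eq:chain} and extend them over the four pieces. Then apply (H3) to each piece, relative to its boundary.

We obtain immersions of neighborhoods of the four pieces into their targets. Near each sphere, the two adjacent immersions factor through a common one. The pulled back K\"ahler structures therefore agree near the spheres, and define $(J',\omega')$ on a neighborhood $M'$ of $X$.

Throughout these homotopies, pullback gives a well-defined complex structure on $TM|_X$, since the arrows of \eqref{eq:chain} are holomorphic. This proves (1). The immersion on $X_1$ is homotopic to the inclusion into $Y_1$, and $H^2(X;\C)\to H^2(X_1;\C)$ is injective because $2n\geq4$. This proves (2).

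For (3), represent the given class on $Y_1$ by a closed $(1,1)$-form $\beta$, and write $j_1^*\beta=\ddb v$. Use $\beta$ on $Y_1$, the form $\ddb(\chi(\rho)v)$ on the first copy of $Q$, and zero on the other two targets. These forms are compatible with \eqref{eq:chain}. They pull back to a closed $(1,1)$-form on $M'$, whose class is again determined on $X_1$.
\end{proof}

\subsection{Prescribing the K\"ahler form}\label{sec:given}

\begin{thm}\label{thm:kahler}
Let $(X,\omega)$ be a symplectic manifold of dimension $2n$. There is a tubular neighborhood $U$ of $X$ in $X\times\R^{2n-2}$ with a complex structure for which $\omega+\omega_0$ is K\"ahler and every class in $H^2(U;\C)$ has a closed representative of type $(1,1)$. If $X$ is compact, one can take $U=X\times\R^{2n-2}$.
\end{thm}

\begin{proof}
For $n=1$ any compatible almost complex structure will do. So assume $n\geq2$ and $X$ connected, and take $(M',J',\omega')$ from Proposition \ref{prop:some}.

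A symplectic vector bundle is determined up to isomorphism by its underlying complex bundle. By (1), the inclusion $X\to M'$ is therefore covered by a fiberwise symplectic embedding $TX\to TM'$ with trivial symplectic normal bundle. By (2) and (H4), the inclusion is homotopic to an immersion $\phi:X\to M'$ with $\phi^*\omega'=\omega$ and trivial symplectic normal bundle.

The symplectic neighborhood theorem extends $\phi$ to a symplectic immersion $(U,\omega+\omega_0)\to(M',\omega')$ of a tubular neighborhood $U$. Pull back $J'$ and the forms in (3).

If $X$ is compact, then $U$ contains $X\times B^{n-1}$ for a small disc $B\subset\R^2$. There is an area-preserving immersion $\R^2\to B$: identify $\R^2$ with a thin strip $\R\times(0,a)$, and read the two coordinates as the polar angle and half the squared radius. Pulling back once more gives the structure on all of $X\times\R^{2n-2}$.
\end{proof}

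\begin{thm}\label{thm:main}
Let $\star$ be a star product on $X$, and let $U$ be as in Theorem \ref{thm:kahler}. There is a strongly one-loop exact Fedosov connection $\gamma$ on $U$, over a real connection $\nabla$, whose star product is equivalent to the tensor product of $\star$ with the Moyal product. It satisfies $Z(\gamma)=\hat A(\nabla)e^{-\omega_\hbar/\hbar}$. For compact $X$, the integral of this form over $X\times\{0\}$ is the algebraic index of $\star$.
\end{thm}

\begin{proof}
Let $[\alpha]$ be the class of $\star$. The class of the tensor product is the pullback of $[\alpha]$ to $U$. Represent each of its coefficients by a closed $(1,1)$-form. Such a form vanishes on $K=K^\perp=T^{0,1}U$. Now apply Theorems \ref{thm:fedosov} and \ref{thm:index} with the Levi-Civita connection. The last claim follows from the algebraic index theorem, since $TU|_X$ is the sum of $TX$ and a trivial bundle.
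\end{proof}

\section{From Batalin-Vilkovisky back to polarizations}\label{sec:converse}

Section \ref{sec:lie} proves a dichotomy for Lie algebras of Hamiltonians. We apply it to Fedosov connections in Section \ref{sec:dichotomy}, and to $4$-manifolds in Section \ref{sec:four}.

\subsection{Lie algebras of vertices}\label{sec:lie}

Let $V$ be a complex symplectic vector space. We identify $\Sym^2V^*$ with $\fsp(V)$, and homogeneous polynomials with symmetric multilinear forms.

By the classification of Cartan and Kobayashi-Nagano \cite{KN}, an irreducible complex linear Lie algebra with nonzero first prolongation is $\mathfrak{sl}$ or $\fsp$, or contains the identity. We use the following consequence.

\begin{thm}[\cite{KN}]\label{thm:cartan}
Suppose $\s\subset\fsp(V)$ acts irreducibly, and some nonzero cubic form has all its first derivatives in $\s$. Then $\s=\fsp(V)$.
\end{thm}

Write $\Theta_k(f,g)=\Mult\,\Pi^k(d_Tf\otimes d_Tg)$. This is the algebraic part of the weight of the graph with two vertices joined by $k$ edges. For a related dichotomy concerning finite dimensional algebras in dimension four, see \cite{AS}.

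\begin{prop}\label{prop:lie}
Let $\g=\bigoplus\g_k\subset\Sym V^*$ be a graded Lie subalgebra containing $V^*$ and preserved by a subgroup $H\subset Sp(V)$. Then at least one of the following holds.
\begin{enumerate}
\item $\g\subset\g_K$ for some $H$-invariant isotropic subspace $K$.
\item For every $k\geq2$ there are $f,g\in\g_{k+1}$ with $\Theta_k(f,g)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\g$ contains $V^*$, it is closed under differentiation. Let $\Gamma$ be the group generated by $H$ and $\exp\g_2$. Let $K$ be a maximal $\Gamma$-invariant isotropic subspace. Put $N=K^\perp/K$, and take coordinates $(q,u,p)$ as in Section \ref{sec:fedosov}.

Elements of $\g_2$ preserve $K$, so they contain no terms $pp$ or $pu$. By differentiation, every $f\in\g$ has the form
\begin{equation}\label{eq:parabolic}
f=f^i(q)\,p_i+f_0(q,u).
\end{equation}
In degrees at least $2$ we have $f^i(0)=0$. So $\res f=f_0(0,u)$ defines a Lie homomorphism $\g_{\geq2}\to\Sym N^*$.

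If $\res\g_3=0$, then differentiation shows that no monomial of any $f\in\g$ contains three factors $u$. In this case (1) holds. Assume from now on that $\res\g_3\neq0$, and put $\s=\res\g_2\subset\fsp(N)$.

By maximality of $K$, the space $N$ has no nonzero $\Gamma$-invariant isotropic subspace. Each invariant subspace thus meets its orthogonal trivially, and $N$ is a semisimple $\Gamma$-module. The subgroup generated by $\exp\g_2$ is normal in $\Gamma$. By Clifford's theorem, $N$ is a direct sum of irreducible $\s$-modules $N_a$.

Take $0\neq t\in\res\g_3$, and define $t_x$ by $\omega(t_xy,z)=t(x,y,z)$. Then $t_x\in\s$ and $t_xy=t_yx$. If $x$ and $y$ lie in different summands, then $t_xy$ lies in both, and so vanishes. By symmetry, $t$ is therefore nonzero on $N_a\times N_a\times N_a$ for some $a$. It follows that $\omega|_{N_a}\neq0$. By irreducibility $N_a$ is symplectic, and $N=N_a\oplus N_a^\perp$ as $\s$-modules.

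The same argument gives $t_xy=0$ for $x\in N_a$ and $y\in N_a^\perp$. Hence $t=t'+t''$, where $t'\neq0$ is a cubic form on $N_a$ and $t''$ is one on $N_a^\perp$.

By Theorem \ref{thm:cartan}, $\s$ restricts onto $\fsp(N_a)$. The elements of $\s$ that vanish on $N_a^\perp$ form an ideal. This ideal is nonzero, since it contains $t_x$ for all $x\in N_a$. As $\fsp(N_a)$ is simple, we conclude that $\fsp(N_a)\subset\s$.

The $\fsp(N_a)$-modules $\Sym^jN_a^*$, $j\geq1$, are irreducible and nontrivial. Acting on $t$ thus gives $\Sym^3N_a^*\subset\res\g_3$. Moreover $\{\Sym^3N_a^*,\Sym^jN_a^*\}$ spans a nonzero submodule of $\Sym^{j+1}N_a^*$. By induction, $\Sym^jN_a^*\subset\res\g_j$ for every $j\geq3$.

Choose $u_1,u_2\in N_a^*$ with $\{u_1,u_2\}=1$. Choose $f,g\in\g_{k+1}$ with $\res f=u_1^{k+1}$ and $\res g=u_2^{k+1}$. Then $\Theta_k(f,g)$ is a constant $2$-form on $V$, which we restrict to $K^\perp$. By \eqref{eq:parabolic}, derivatives of $f$ and $g$ along $K^\perp$ do not involve $p$. So only contractions between the variables $u$ occur, and
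\[
\Theta_k(f,g)|_{K^\perp}=\Theta_k(u_1^{k+1},u_2^{k+1})=\big((k+1)!\big)^2\,du_1\wedge du_2\neq0.\qedhere
\]
\end{proof}

\subsection{The dichotomy for Fedosov connections}\label{sec:dichotomy}

\begin{thm}\label{thm:dichotomy}
Let $\gamma$ be a Fedosov connection over $\nabla$ on a connected symplectic manifold. Exactly one of the following holds.
\begin{enumerate}
\item There is a partial polarization $K$ for $\nabla$ with $\gamma\in\A^1_X(\g_K)$, and $\gamma$ is strongly one-loop exact.
\item For every even $k\geq4$ there is a gauge transform $\gamma^a$ as in \eqref{eq:gauge} for which a graph with $k-1$ loops has nonzero weight.
\end{enumerate}
\end{thm}

\begin{proof}
The two cases exclude each other. Apply Proposition \ref{prop:lie} to the fiber of $\g(\gamma)$ at a point $x$, with $H$ the holonomy group of $\nabla$.

In the first case of the proposition, $K$ extends to a parallel isotropic subbundle, and $\gamma\in\A^1_X(\g_K)$. A cubic monomial of weight at most $2$ contains a factor $q$. In the notation of the proof of Theorem \ref{thm:fedosov}, we thus have $\pi I^0_3=0$. By \eqref{eq:cubic}, $\pi R=\delta\pi I^0_3=0$. So $K$ is a partial polarization, and Theorem \ref{thm:index} gives (1).

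In the second case, fix an even $k\geq4$ and extend $f,g$ to sections of $\g(\gamma)$ of degree $k+1$. Take functions $x^1,x^2$ that vanish at $x$ and have independent differentials there. Put $a=s\,x^1f+t\,x^2g$ for constants $s,t$. Since $a$ vanishes at $x$, at that point
\[
\gamma^a=\gamma-s\,f\,dx^1-t\,g\,dx^2.
\]
Let $\G$ have two vertices joined by $k$ edges. Label both by the component of $\gamma^a$ of degree $k+1$ in $y$ and degree $0$ in $\hbar$. The weight at $x$ is a polynomial in $s$ and $t$. Since $\Theta_k$ is skew for even $k$, its coefficient of $st$ is
\[
\pm2\Big(\int_0^1(\theta-\tfrac12)^k\,d\theta\Big)\,dx^1\wedge dx^2\cdot\Theta_k(f,g)\neq0.
\]
So the weight is nonzero for some $s,t$.
\end{proof}

Together with Theorems \ref{thm:fedosov} and \ref{thm:index}, applied with $\alpha=0$, this proves Theorem \ref{thm:intro-converse}.

\subsection{Four-manifolds}\label{sec:four}

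The arguments of this subsection adapt the obstructions to polarizations found by Vaisman \cite{Vai} and Gotay \cite{Got}. We write $e(X)$ for the Euler characteristic.

\begin{prop}\label{prop:four}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with $e(X)\neq0$, $\sign(X)\neq0$ and $2c_1(X)\neq0$. It has a strongly one-loop exact Fedosov connection over a real $\nabla$ if and only if $\omega$ is pseudo-K\"ahler.
\end{prop}

\begin{proof}
If $\omega$ is pseudo-K\"ahler, apply Theorems \ref{thm:fedosov} and \ref{thm:index}. Conversely, Theorem \ref{thm:dichotomy} gives a partial polarization $K$ for a real $\nabla$.

For $\xi,\eta\in K^\perp$, the first Bianchi identity shows that $\cR(\xi,\eta)$ maps $T$ into $K^\perp$. So it acts by zero on $T/K^\perp$ and on the dual bundle $K$. By definition it also acts by zero on $K^\perp/K$. The curvature forms of these three bundles thus lie in the ideal generated by $\Ann K^\perp$. If $K$ had rank at most $1$, this would give $\tr\cR^2=0$, and then $\sign(X)=0$. Hence $K$ is Lagrangian.

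Since $\nabla$ is real, $K\cap\overline K$ is parallel. It is therefore the complexification of a real subbundle $L\subset TX$. If $L$ had rank $1$, then $e(X)=0$. If $L$ had rank $2$, then $TX\cong L\otimes\C$ and $2c_1(X)=0$. Hence $T=K\oplus\overline K$.

Being parallel for a torsion-free connection, $K$ is involutive. By the Newlander-Nirenberg theorem it is the bundle $T^{0,1}$ of a complex structure. As $K$ and $\overline K$ are isotropic, $\omega$ has type $(1,1)$.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $X$ be a symplectic blow-up of the Kodaira-Thurston manifold at one point. Then $X$ has no strongly one-loop exact Fedosov connection over a real $\nabla$, while $X\times\R^2$ has one in every deformation class.
\end{cor}

\begin{proof}
We have $b_1(X)=3$, $e(X)=1$ and $\sign(X)=-1$, and $c_1(X)$ takes the value $1$ on the exceptional sphere. By Proposition \ref{prop:four}, it suffices to show that $\omega$ is not pseudo-K\"ahler.

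A definite metric is excluded because $b_1$ is odd. For an indefinite metric, the complex orientation is opposite to the symplectic one. The complex surface would then have $c_1^2=2\cdot1+3\cdot1>0$. It would be projective by Kodaira's criterion \cite[Chapter IV, \S6]{BHPV}, and so $b_1$ would again be even.

The claim about $X\times\R^2$ is Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{The flexibility theorems}\label{sec:appendix}

These are the four published results used in Section \ref{sec:kahler}.

\smallskip
\noindent\textbf{(H1) Stein structures} (Eliashberg \cite{Eli}; see also \cite{CE}). Let $(Y,J)$ be an almost complex manifold of dimension $2m>4$. If $Y$ has an exhausting Morse function with all indices at most $m$, then $J$ is homotopic to a Stein complex structure.

\smallskip
\noindent\textbf{(H2) Totally real immersions} (Gromov \cite{Gro}; see also \cite{EM}). Let $S$ be a real $m$-manifold and $Y$ a complex $m$-fold. Every fiberwise complex linear isomorphism $TS\otimes\C\to TY$ is homotopic, through such maps, to the complexified differential of a totally real immersion.

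\smallskip
\noindent\textbf{(H3) Immersions} (Smale, Hirsch and Gromov; see \cite{Gro,EM}). Let $M$ and $Y$ be manifolds of equal dimension. Let $B\subset A\subset M$ be compact subpolyhedra, with $A$ of positive codimension. Consider a fiberwise isomorphism $TM\to TY$, defined near $A$, that is the differential of an immersion near $B$. It is homotopic through such maps, relative to a neighborhood of $B$, to the differential of an immersion of a neighborhood of $A$.

\smallskip
\noindent\textbf{(H4) Symplectic immersions} (Gromov \cite[\S3.4.2]{Gro}; see also \cite{EM}). Let $(X,\omega)$ and $(M',\omega')$ be symplectic manifolds with $\dim M'\geq\dim X+2$. Consider a fiberwise symplectic linear embedding $TX\to TM'$ covering a map $f$ with $f^*[\omega']=[\omega]$. It is homotopic, through such embeddings, to the differential of an immersion $\phi$ with $\phi^*\omega'=\omega$.

\end{document}
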